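\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\HH}{\mathcal H_0}

\begin{document}

\title{Exact dimensional reduction of the Jackiw-Pi model\\
to the attractive Calogero-Sutherland model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chern-Simons theory of self-attracting bosons (the Jackiw-Pi
model) without expanding in $1/N$. We construct its self-adjoint Hamiltonian
for every particle number $N$ and every coupling $0<\la<2$. In a harmonic trap
and a magnetic field, the entire spectrum below the cyclotron energy is proved
to coincide, up to a constant and including multiplicities, with that of the
one-dimensional Calogero model with statistical parameter
$\la_s=-1/\lceil 2/\la\rceil$. Without the field, the same states are the
lowest ones at their angular momentum, with a gap independent of $N$. At large
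$N$ the excitations form three linear branches. These results replace the
dispersion and transmutation relations obtained earlier in the
collective-field approach.
\end{abstract}

\maketitle

\noindent PACS number(s): 11.10.Lm, 05.30.Pr, 03.65.Db, 73.43.Cd
\vspace{1cm}

Nonrelativistic bosons coupled to an Abelian Chern-Simons field have
zero-energy vortex solutions when their contact attraction takes the self-dual
value \cite{JP}. For $N$ particles with statistical parameter $\la$, these
solutions exist only if $N\la$ is an even integer. Andri\'c, Bardek, and Jonke
\cite{ABJ} observed that the radially symmetric vortex becomes a thin ring at
large $N$. Working to quadratic order in the collective field, they argued that
its low-lying excitations are those of the one-dimensional Sutherland model,
with a transmuted statistical parameter $\la_s$.

In this paper we prove an exact reduction of this kind, for the full
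Hamiltonian and for every $N$. A discrete spectrum requires a scale, which we
supply by a harmonic trap of frequency $\omega$ and a magnetic field $B\ge0$.
We show that an invariant sector of the model is unitarily equivalent to the
whole $N$-particle Calogero model with
\begin{equation}\label{trans}
\la_s=-\frac{1}{k+1},\qquad\text{where the integer $k$ is fixed by}\qquad
\frac{2}{k+1}\le\la<\frac{2}{k}.
\end{equation}
Every state outside this sector has energy at least $B$, and lies at least
$\sqrt{4\omega^2+B^2}$ above the states of the sector that have the same
angular momentum. No projection onto a Landau level is assumed.

The connection between repulsive anyons in the lowest Landau level and the
Calogero model is well known \cite{LLL}. Its continuation to the attractive
case would give $\la_s=-\la$, but the Calogero ground state then ceases to be
normalizable at $N\la=1$, before the first vortex appears. Holomorphic
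solutions of attractive anyon Hamiltonians go back to Ref.~\cite{GMF}; see
Refs.~\cite{Ata,Li} for recent mean-field and multicomponent developments.
Doroud, Tong, and Turner \cite{DTT} found that the simplest solution stops
being normalizable at $N\la=2$. The closest earlier work is that of Turner
\cite{Tur}. For integer $1/\la$, he noted that avoiding a power divergence
leads to the clustered polynomials of the Read-Rezayi states \cite{RR}, and he
computed the lowest energy among them. The clustering idea used below is
therefore his. To our knowledge, these solutions have not been shown to exhaust
the low-lying spectrum. Indeed, the existence of a unitary scale-invariant
attractive theory for all $N$ was recently stated to be open \cite{Kom}. We
supply the Hamiltonian, an exact normalizability criterion for all $\la$, the
gap, and the resulting reduction.

We first recall the collective-field result. The vortex of Ref.~\cite{ABJ} is
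\begin{equation}\label{ring}
\rho_0(r)=\frac{\la N^2}{2\pi r^2}
\left[\left(\frac{r_0}{r}\right)^{N\la/2}
+\left(\frac{r}{r_0}\right)^{N\la/2}\right]^{-2},
\end{equation}
with vorticity $v=N\la/2-1$. For $r>0$ it obeys
$\nabla^2\ln\rho_0=-4\pi\la\rho_0$, so the mode equation, Eq.~(18) of that
paper, becomes
\begin{equation}\label{mode}
E\phi=-2\rho_0^{-1}\,\partial_{\bar z}\left(\rho_0\,\partial_z\phi\right).
\end{equation}
The functions $\phi=\bar z^m$ solve it with $E=0$. For $E>0$, each angular
component of $\sqrt{\rho_0}\,\phi$ obeys a radial Schr\"odinger equation whose
potential is $O(r^{-2})$ at infinity, and is not square integrable. Thus
Eq.~(\ref{mode}) has no discrete positive frequencies. The functions from which
a Sutherland dispersion was extracted in Ref.~\cite{ABJ} carry opposite angular
momenta on the two sides of the ring and are discontinuous across it. We shall
therefore use neither that dispersion nor the relation
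$N\la=2N_s\la_s/(1-\la_s)$ inferred from it.

We work instead with symmetric wave functions $\Psi\in L^2(\mathbb C^N)$, in
units $\hbar=\text{mass}=1$. Let $\Delta=\prod_{i<j}(z_i-z_j)$,
$R^2=\sum_i|z_i|^2$, and
\begin{equation}
Q_i=\bar\partial_i+\frac{\la}{2}\sum_{j\ne i}\frac{1}{\bar z_i-\bar z_j}
=|\Delta|^{-\la}\,\bar\partial_i\,|\Delta|^{\la},\qquad
h_a[\Psi]=2\sum_i\left\|\left(Q_i+\frac a2z_i\right)\Psi\right\|^2 .
\end{equation}
Here $h_0$ is the $N$-particle form of the self-dual Jackiw-Pi energy. With the
trap and a magnetic field parallel to the statistical flux, the energy is
\begin{equation}\label{form}
h[\Psi]=h_{B/2}[\Psi]+\frac{\omega^2}{2}\|R\Psi\|^2 ,
\end{equation}
where the constant $NB/2$ has been subtracted. Multiplication by
$(\Delta/|\Delta|)^2$ shifts $\la$ by 2, so we take $0<\la<2$.

We understand $Q_i\Psi$ as a distribution on the set $\Delta\ne0$ and admit
\emph{every} $\Psi$ for which (\ref{form}) is finite. This form is densely
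defined and nonnegative. It is closed, because distributional derivatives pass
to $L^2$ limits. It therefore defines a self-adjoint Hamiltonian $H\ge0$.

For $N=2$ and $\la<1$, the relative $s$ wave $\Psi=r^{-\la}f(r)$ has
$h_0\propto\int|f'|^2r^{1-2\la}dr$. The natural boundary condition
$r^{1-2\la}f'\to0$ selects $\Psi\sim r^{-\la}$, as it should at the attractive
fixed point. At $B=\omega=0$ the domain is invariant under rotations,
translations, boosts (which shift $Q_i$ by a constant), and dilatations (which
rescale $Q_i$). A single local prescription thus gives, for all $N$, a unitary
scale-invariant completion of the kind asked for in Ref.~\cite{Kom}. Scale
invariance also forbids nonzero eigenvalues at $B=\omega=0$.

This prescription is the one obtained by smearing the flux. We shall use the
following removable-singularity lemma \cite{Dem}: if $F$ and $f_i$ are locally
square integrable on $\mathbb C^N$ and $\bar\partial_iF=f_i$ for $\Delta\ne0$,
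then these equations hold on all of $\mathbb C^N$. Define $|\Delta|_\sigma$,
$Q_i^\sigma$, and $h^\sigma$ by replacing $|z_i-z_j|^2$ with
$|z_i-z_j|^2+\sigma^2$ in $|\Delta|$. The corresponding Hamiltonian is the
ordinary Schr\"odinger operator
\begin{equation}
H_\sigma=\frac12\sum_i\left[(\mathbf p_i-\mathbf A_i)^2-B_i
+\omega^2|z_i|^2\right],\qquad
B_i=B+\sum_{j\ne i}\frac{2\la\sigma^2}{(|z_i-z_j|^2+\sigma^2)^2},
\end{equation}
with $B_i=\nabla_i\times\mathbf A_i$. Put
$\chi_\sigma=(|\Delta|/|\Delta|_\sigma)^\la\le1$. If $h[\Psi]$ is finite, then
$Q_i^\sigma\chi_\sigma\Psi=\chi_\sigma Q_i\Psi$, everywhere by the lemma.
Dominated convergence gives $\chi_\sigma\Psi\to\Psi$ and
$h^\sigma[\chi_\sigma\Psi]\to h[\Psi]$ as $\sigma\to0$. Conversely, if
$\Psi_\sigma\to\Psi$ weakly, then $Q_i^\sigma\Psi_\sigma\to Q_i\Psi$ as
distributions on $\Delta\neq0$, so that
$\liminf h^\sigma[\Psi_\sigma]\ge h[\Psi]$. These two properties are equivalent
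to the strong resolvent convergence $H_\sigma\to H$ \cite{Mos}. No many-body
counterterms are needed. States that shrink to a point with $\sigma$ drop out
in this limit.

We now turn to the spectrum. Let $\omega>0$ and
\begin{equation}
\Omega=\sqrt{\omega^2+B^2/4},\qquad \ep=\Omega-B/2 .
\end{equation}
The domain of $h$ consists of the $\Psi$ for which $R\Psi$ and all $Q_i\Psi$
are square integrable. Expanding the square gives
\begin{equation}\label{expand}
h_a=h_0+aT+\frac{a^2}{2}\|R\Psi\|^2,\qquad
T=2\,\mathrm{Re}\sum_i\langle\Psi,\bar z_iQ_i\Psi\rangle ,
\end{equation}
and hence
\begin{equation}\label{two}
h=h_\Omega-\ep T
=\frac{B}{2\Omega}\,h_\Omega
+\frac{\ep}{\Omega}\left(h_0+\frac{\Omega^2}{2}\|R\Psi\|^2\right)
\ge\frac{B}{2\Omega}\,h_\Omega .
\end{equation}
All these forms are rotation invariant, so we may fix the integer eigenvalue
$L$ of $\sum_i(z_i\partial_i-\bar z_i\bar\partial_i)$. Then
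$2\sum_i\bar z_iQ_i=R\partial_R-L+\la N(N-1)/2$. It follows that, along almost
every ray from the origin, $f=R^{2N}|\Psi|^2$ is absolutely continuous, with
$f'$ and $f/R$ integrable. So $f$ vanishes at both ends, which gives
$\mathrm{Re}\langle\Psi,R\partial_R\Psi\rangle=-N\|\Psi\|^2$. We obtain the
Bogomol'nyi decomposition
\begin{equation}\label{bog}
h[\Psi]=h_\Omega[\Psi]+E_L\|\Psi\|^2,\qquad
E_L=\ep\left[N+L-\frac{\la}{2}N(N-1)\right].
\end{equation}

Next we write
\begin{equation}\label{psi}
\Psi=|\Delta|^{-\la}e^{-\Omega R^2/2}F,\qquad
W=\Omega R^2+2\la\ln|\Delta| ,
\end{equation}
so that $\|\Psi\|^2=\int|F|^2e^{-W}$ and
$h_\Omega=2\sum_i\int|\bar\partial_iF|^2e^{-W}$. Since $e^{-W}$ is locally
bounded below, the removable-singularity lemma applies to $F$. In particular,
$h_\Omega$ vanishes precisely when $F$ is entire. Let $\HH$ be the closed space
of square-integrable $\Psi$ with $F$ entire. The component of angular momentum
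$L$ of an entire function is a homogeneous polynomial of degree $L$. By
(\ref{bog}), $\HH$ is therefore spanned by eigenstates with polynomial $F$ and
energy $E_L$.

We have to decide which polynomials are allowed. Suppose that $F\ne0$ at some
point where $k+1$ particles coincide. Integration over the size $r$ of this
cluster gives $\int_0 r^{2k-1-\la k(k+1)}dr$, which diverges because
$\la(k+1)\ge2$. Hence $F$ must belong to
\begin{equation}\label{ideal}
I_k=\{\text{symmetric polynomials that vanish when }z_1=\dots=z_{k+1}\}.
\end{equation}
For $N\le k$ there is no condition. Feigin, Jimbo, Miwa, and Mukhin \cite{FJMM}
proved that $I_k$ has a basis of Jack polynomials $P_\mu$, labeled by the
sequences of integers
\begin{equation}\label{adm}
\mu_1\ge\dots\ge\mu_N\ge0,\qquad \mu_i-\mu_{i+k}\ge2 .
\end{equation}
Each $P_\mu$ is homogeneous of degree $|\mu|=\sum_i\mu_i$ and is an
eigenfunction of the Sutherland operator
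\begin{equation}\label{suth}
S=\sum_i(z_i\partial_i)^2+\la_s\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}
(z_i\partial_i-z_j\partial_j),\qquad \la_s=-\frac1{k+1}.
\end{equation}
By (\ref{adm}), the lowest degree of such a polynomial in $m$ variables is
\begin{equation}\label{dm}
d_m=2\sum_{i=0}^{m-1}\left\lfloor\frac ik\right\rfloor
=\frac{m(m-k)+s(k-s)}{k},\qquad s=m \bmod k .
\end{equation}
Using $d_m=0$ for $m\le k$ and $d_m\ge m(m-k)/k$ for $m>k$, we find
\begin{equation}\label{key}
d_m+m-1\ge\frac{m(m-1)}{k}.
\end{equation}
Every $F\in I_k$ vanishes at least to order $d_m$ when $m$ particles coincide.
To see this, put $z_i=w+\xi_i$ for $i\le m$ and fix $w$ and the other
coordinates. As a polynomial in $\xi_1,\dots,\xi_m$, $F$ again satisfies
(\ref{ideal}), so it has no terms of degree below $d_m$.

To show that (\ref{ideal}) is also sufficient, we must control larger and
nested clusters. We do this for particles $x_i\in\mathbb R^D$, since both $D=2$
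and $D=1$ will be needed. Let $g\ge0$, and let $P$ be a polynomial that vanishes
at least to order $o_m$ wherever $m$ particles coincide. We claim that
$|P|\prod_{i<j}|x_i-x_j|^{-2g}$ is integrable against any Gaussian if
\begin{equation}\label{count}
o_m+D(m-1)>g\,m(m-1),\qquad m=2,\dots,N .
\end{equation}
The proof is a sector decomposition in the manner of Hepp \cite{Hepp}. For
holomorphic functions the criterion also follows from the known multiplier
ideals of hyperplane arrangements \cite{Mus}.

Start with $N$ one-particle clusters. At step $l=1,\dots,N-1$, find the closest
pair of particles lying in different clusters, call their separation vector
$u_l$, and merge the two clusters. The lengths $t_l=|u_l|$ do not decrease with
$l$. There are finitely many possible sequences of pairs, so we may fix one.
Then $x_1,u_1,\dots,u_{N-1}$ are linear coordinates. Let $n_l$ be the number of
pairs that first share a cluster at step $l$. Each of them is separated by at
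least $t_l$, so
\begin{equation}
\prod_{i<j}|x_i-x_j|^{-2g}\le\prod_l t_l^{-2gn_l}.
\end{equation}
Take a monomial of $P$, of degree $a_l$ in $u_l$, and put $c_l=a_l+D-2gn_l$. A
cluster of $m$ particles is built in $m-1$ steps, and it collapses to a point
exactly when the corresponding $u_l$ vanish. Summing over these steps gives
$\sum a_l\ge o_m$ and $\sum n_l=m(m-1)/2$, and therefore $\sum c_l>0$ by
(\ref{count}). The first $l$ steps are the disjoint union of the steps that
built the clusters then present. Thus every partial sum $c_1+\dots+c_l$ is
positive, and
\begin{equation}
\int_{0<t_1<\dots<t_{N-1}<t}\ \prod_l t_l^{c_l-1}dt_l
=\frac{t^{\,c_1+\dots+c_{N-1}}}{\prod_l(c_1+\dots+c_l)}.
\end{equation}
The integral over a ball is therefore finite and grows at most as a power of
the radius. This proves the claim.

For $F\in I_k$ we take $D=2$, $P=|F|^2$, $o_m=2d_m$, and $g=\la<2/k$. Then
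(\ref{count}) follows from (\ref{key}). Consequently $\HH$ is exactly the
closed span of the states
\begin{equation}\label{states}
\Psi_\mu=|\Delta|^{-\la}e^{-\Omega R^2/2}P_\mu(z),\qquad
H\Psi_\mu=E_{|\mu|}\Psi_\mu ,
\end{equation}
with $\mu$ as in (\ref{adm}).

We now show that there are no other low-lying states. The decisive point is the
sign of the interaction: for attractive particles, the term $2\la\ln|\Delta|$
in $W$ is plurisubharmonic. We can therefore apply H\"ormander's theorem
\cite{Hor}, in the following form. Let $W-\Omega R^2$ be plurisubharmonic on
$\mathbb C^N$, not necessarily smooth. If
$\bar\partial_if_j=\bar\partial_jf_i$ and the right-hand side below is finite,
then the equations $\bar\partial_iu=f_i$ have a solution with
\begin{equation}
\int|u|^2e^{-W}\le\frac1\Omega\sum_i\int|f_i|^2e^{-W}.
\end{equation}
Take $\Psi\perp\HH$ of finite energy and set $f_i=\bar\partial_iF$. These
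derivatives are valid on all of $\mathbb C^N$, so the compatibility condition
holds. Averaging over permutations makes $u$ symmetric without increasing its
norm. Then $F-u$ is entire and defines a state in $\HH$. It is therefore
orthogonal to $F$ with the weight $e^{-W}$, and the norm of $F$ cannot exceed
that of $u$. This gives
\begin{equation}\label{gap}
h_\Omega[\Psi]\ge2\Omega\,\|\Psi\|^2,\qquad \Psi\perp\HH .
\end{equation}
Inserting (\ref{gap}) in (\ref{two}) and (\ref{bog}), we find that on the
orthogonal complement of $\HH$
\begin{equation}\label{bounds}
H\ge B,\qquad\text{and}\qquad
H\ge E_L+2\Omega\quad\text{at angular momentum }L .
\end{equation}

The constant in (\ref{gap}) is sharp. The polynomial $F_0\in I_k$ of lowest
degree is translation invariant, since $\sum_i\partial_i$ preserves $I_k$ and
lowers the degree. Separation of the center of mass then shows that
$F=F_0\sum_i\bar z_i$ is orthogonal to $\HH$ and saturates (\ref{gap}). Note
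also that the description of $\HH$ and the bound (\ref{gap}) used only
$\Omega>0$. For $\omega=0$ and $B>0$ we have $h=h_\Omega$. The ground states
are then exactly the $\mathbb Z_k$ Read-Rezayi states, quasiholes included,
multiplied by $|\Delta|^{-\la}$, and the gap above them equals $B$ for every
$N$.

It remains to identify $\HH$ with a one-dimensional system. Consider the
Calogero Hamiltonian
\begin{equation}\label{cal}
H_C=\frac12\sum_i\left(-\frac{\partial^2}{\partial x_i^2}+\ep^2x_i^2\right)
+\sum_{i<j}\frac{\la_s(\la_s-1)}{(x_i-x_j)^2}
\end{equation}
on the functions $\psi_0F(x)$, where $F\in I_k$ and
$\psi_0=|\Delta(x)|^{\la_s}e^{-\ep x^2/2}$ with $x^2=\sum_ix_i^2$. For $k\ge2$
this domain imposes the attractive boundary behavior $|x_i-x_j|^{\la_s}$. The
convergence of the scalar product at these couplings was proved by Etingof and
Stoica \cite{ES}. Here it follows at once from (\ref{key}) and (\ref{count}):
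for $D=1$, any polynomial with $o_m\ge d_m$ is integrable for all $g<1/k$.
Conjugation by $\psi_0$ gives
\begin{equation}
\psi_0^{-1}H_C\,\psi_0=K_{\la_s}+\frac{\ep}{2}\left[N+\la_sN(N-1)\right],
\end{equation}
where
\begin{equation}
K_\beta=\ep\sum_ix_i\partial_i-\frac12\mathcal L_\beta,\qquad
\mathcal L_\beta=\sum_i\partial_i^2
+2\beta\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.
\end{equation}
The operator $\mathcal L_{\la_s}$ is the coefficient of $w^2$ in
(\ref{suth}) after the shift $z_i=x_i+w$. It preserves $I_k$, because both $S$
and translations do. No other coupling has this property for all $N$. Indeed,
for $N=k+1$ one has
$\mathcal L_\beta\sum_{i<j}(x_i-x_j)^2=2k(k+1)[1+(k+1)\beta]$, and this
constant belongs to $I_k$ only for $\beta=\la_s$.

To check that $H_C$ is symmetric, take $F,G\in I_k$. For $\beta>1$, integration
by parts gives
\begin{equation}\label{parts}
\int|\Delta|^{2\beta}e^{-\ep x^2}\,\bar G\,K_\beta F\,d^Nx
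=\frac12\int|\Delta|^{2\beta}e^{-\ep x^2}\,
\nabla\bar G\cdot\nabla F\,d^Nx .
\end{equation}
The polynomial on the left vanishes to order $d_m$ because $G$ does. The one on
the right vanishes to order $\max(2d_m-2,0)\ge d_m$, since $d_m$ is even. Both
sides are therefore analytic for $\mathrm{Re}\,\beta>-1/k$, and (\ref{parts})
holds at $\beta=\la_s$.

Since $\mathcal L_{\la_s}$ lowers the degree by two, the functions
\begin{equation}\label{one}
\psi_\mu=\psi_0\,e^{-\mathcal L_{\la_s}/4\ep}P_\mu(x)
\end{equation}
are eigenfunctions of $H_C$, with eigenvalues
$\ep[\,|\mu|+N/2+\la_sN(N-1)/2\,]$. This is the usual exponential formula
\cite{BF}. They span the domain $\psi_0I_k$. The domain is dense among
symmetric square-integrable functions, because it contains every symmetric
polynomial times $\psi_0\Delta^2$, a function with Gaussian decay that is
nonzero almost everywhere. Hence $H_C$ is essentially self-adjoint and
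(\ref{one}) is a complete set of eigenfunctions.

Comparison of (\ref{states}) and (\ref{one}) shows that $\psi_\mu\mapsto\Psi_\mu$
maps each energy level of $H_C$ bijectively onto a level of $H$ in $\HH$. The
levels are finite dimensional. Choosing orthonormal bases in them, we obtain an
isometry $U$ from the Calogero Hilbert space onto $\HH$. Together with
(\ref{bounds}), this yields our main result: for all $N$, $0<\la<2$,
$\omega>0$, $B\ge0$, and $t>0$,
\begin{equation}\label{main}
HU=U(H_C+c),\qquad
\left\|e^{-tH}-Ue^{-t(H_C+c)}U^\dagger\right\|\le e^{-tB},
\end{equation}
where $c=\frac{\ep}{2}[N-(\la+\la_s)N(N-1)]$ and $\la_s$ is given by
(\ref{trans}). In particular, the spectra of $H$ and $H_C+c$ agree below $B$,
with multiplicities. Since $\ep\le\omega^2/B$, this window contains any
prescribed number of levels once $\omega/B$ is small enough. At $B=0$, the
Calogero states are the lowest states of each angular momentum $L\ge d_N$, and
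the gap above them is at least $2\omega$.

Finally, we extract the large-$N$ fluctuation spectrum. Write $N=nk+s$ with
$0\le s<k$. By (\ref{bog}) and (\ref{dm}), the lowest energy in $\HH$ is
\begin{equation}\label{emin}
\frac{E_{\min}}{\ep}=\frac{s(k-s)}{k}+\frac{N\la}{2}
+N^2\left(\frac1k-\frac\la2\right).
\end{equation}
As $\la$ increases to $2/k$ with $k$ even, this becomes the formula of
Ref.~\cite{Tur}, where the logarithmically divergent states at that endpoint
are retained as pointlike particles. Now let $N\to\infty$ with
$N\la/2=n+\theta>0$ fixed and $0\le\theta<1$. Then $s/k\to\theta$ and the last
two terms stay bounded, so
\begin{equation}
\frac{E_{\min}}{N\ep}\to\frac{\theta(1-\theta)}{n+\theta}.
\end{equation}
The energy per particle vanishes precisely at the vortex values $N\la=2n$.
There the angular momentum per particle, $d_N/N$, tends to $n-1$, which is the
vorticity $v$ of the ring (\ref{ring}).

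The excitations are counted by the Andrews-Gordon generating function
\cite{And} of the sequences (\ref{adm}),
\begin{equation}\label{AG}
Z_N=\sum_\mu q^{|\mu|}
=\sum_{\substack{N_1\ge\dots\ge N_k\ge0\\N_1+\dots+N_k=N}}\ \prod_{a=1}^k
\frac{q^{N_a(N_a-1)}}{(q)_{N_a-N_{a+1}}},
\end{equation}
where $N_{k+1}=0$ and $(y)_j=\prod_{i=0}^{j-1}(1-yq^i)$. The total exponent in
the numerator exceeds $d_N$ by $\eta=\sum_a(N_a-n)(N_a-n-1)$. Write the entries
above $n+1$ as $n+1+\alpha_a$ and those below $n$ as $n-\gamma_a$, where
$\alpha$ and $\gamma$ are partitions and $\gamma_1\le n$. Then
\begin{equation}
\eta=\sum_a\alpha_a(\alpha_a+1)+\sum_a\gamma_a(\gamma_a+1)
\ge2|\alpha|+2|\gamma| .
\end{equation}
The constraint $\sum_aN_a=N$ fixes the numbers of entries equal to $n+1$ and to
$n$. These numbers are at least $s-2|\alpha|$ and $k-s-2|\gamma|$,
respectively, so both are positive when $\eta<M=\min(s,k-s)$. Below that order,
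$\alpha$ and $\gamma$ vary independently and the sum factorizes:
\begin{equation}
q^{-d_N}Z_N=\frac{1}{1-q}\sum_\alpha A_\alpha
\sum_{\gamma_1\le n}\frac{A_\gamma}{(q)_{n-\gamma_1}}+O(q^M),\qquad
A_\alpha=\prod_a\frac{q^{\alpha_a(\alpha_a+1)}}{(q)_{\alpha_a-\alpha_{a+1}}}.
\end{equation}
Iterating Cauchy's finite identity
\begin{equation}
\frac{1}{(q)_n(q^2)_n}=\sum_{j=0}^n\frac{q^{j(j+1)}}{(q)_{n-j}}\,
\frac{1}{(q)_j(q^2)_j}
\end{equation}
shows that the sum over $\gamma$ equals $1/[(q)_n(q^2)_n]$. Letting
$n\to\infty$ in this result gives $\sum_\alpha A_\alpha=1/(q^2)_\infty$. Hence
\begin{equation}\label{free}
q^{-d_N}Z_N=\prod_{m=1}^\infty\frac{1}{1-q^m}\
\prod_{m=1}^{n}\frac{1}{1-q^m}\ \prod_{m=2}^{n+1}\frac{1}{1-q^m}+O(q^M).
\end{equation}
The first $M$ levels of $\HH$ are therefore exactly those of free oscillators
with the frequencies
\begin{equation}\label{disp}
\omega_m=m\ep,\qquad\text{in three branches:}\quad
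m\ge1,\quad 1\le m\le n,\quad 2\le m\le n+1 .
\end{equation}
For $0<\theta<1$ we have $M\to\infty$, so (\ref{disp}) is the complete
large-$N$ spectrum of this sector. At the vortex value $N\la=2n$, with $2/\la$
an integer larger than $2n$, we have $s=M=n$ and $E_{\min}=n(n+2)\ep$. Then
(\ref{disp}) describes the first $n$ levels and (\ref{AG}) gives the rest. The
two finite branches contain $2n$ oscillators, which matches the number of
complex moduli of $n$ classical vortices \cite{JP,DTT}.

In conclusion, the Jackiw-Pi model has a self-adjoint Hamiltonian for every
$N$, and in a trap and a magnetic field its low-lying sector is exactly a
one-dimensional Calogero model. The statistical transmutation (\ref{trans}) has
a simple origin. A cluster of $m$ particles collapses in the plane when
$m\la\ge2$ and on the line when $m|\la_s|\ge1$, and the two models must exclude
the same clusters. Two questions remain open. At $B=0$ we have not determined
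the absolute ground state, which may have $L<d_N$. Also, the equivalence
(\ref{main}) does not identify local observables, and we have not related the
density of the states (\ref{states}) to the classical profile (\ref{ring}).

\end{document}
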